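# Homomorphisms between Verma modules of Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all homomorphisms between Verma modules of $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(2|2n)$, for the distinguished Borel subalgebra and arbitrary complex weights. This is the analogue of the theorems of Verma and Bernstein–Gelfand–Gelfand. We prove the conjecture of Liu, Luo and Wang on odd singular vectors for all basic Lie superalgebras. We also answer a question of Musson in the negative: for orthosymplectic superalgebras, Hom spaces between Verma modules can have arbitrarily large dimension.

## 1. Introduction

Let $\mathfrak g$ be one of the basic complex Lie superalgebras $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(M|2n)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$. Fix a Borel subalgebra with Weyl vector $\rho$, and let $M(\lambda)$ be the Verma module of highest weight $\lambda$. We allow homomorphisms of either parity, so $\operatorname{Hom}(M(\mu),M(\lambda))$ is the space of singular vectors of weight $\mu$ in $M(\lambda)$.

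The *distinguished* Borel subalgebra is Kac's standard one, which has a single odd simple root. For $\mathfrak{gl}(m|n)$ it consists of the upper triangular matrices. For $\mathfrak{osp}(M|2n)$ with $M\ge3$ it corresponds to the order $\delta_1>\dots>\delta_n>\varepsilon_1>\varepsilon_2>\cdots$.

### Previous results

For reductive Lie algebras, Verma proved that these Hom spaces have dimension at most one. Verma and Bernstein–Gelfand–Gelfand determined when they are nonzero; see [Hu, Ch. 4–5]. Their proofs use that nonzero homomorphisms are injective, which fails for superalgebras. The following was known.

- The *Šapovalov maps*, each attached to a single root, exist (Serganova [Se], Musson [Mu1, Mu2]). Explicit formulas appear in [Mu2, Sa, LLW].
- For $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(2|2n)$, the case of typical $\lambda$ reduces to the even part (Gorelik [Go]). This reduction fails for atypical integral $\lambda$ (Chen–Mazorchuk [CM]).
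- Let $\beta$ be a positive isotropic root with $(\lambda+\rho,\beta)=0$. Liu, Luo and Wang [LLW] conjectured that $\operatorname{Hom}(M(\lambda-\beta),M(\lambda))=\mathbb C$ for every basic $\mathfrak g$ with its standard Borel subalgebra. They proved this for $\mathfrak{gl}(m|n)$ and for the roots $\delta_i-\varepsilon_j$ of $\mathfrak{osp}$. The case $D(2,1;\alpha)$ is in [CW].
- Hirota [Hi] described the maps between Verma modules with equal characters and different Borel subalgebras. He notes that a description of all homomorphisms remained far off.

Musson [Mu2, §2] asked whether $\dim\operatorname{Hom}(M(\mu),M(\lambda))\le1$ always holds.

### New results

For $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(2|2n)$, write $\mu\uparrow\lambda$ if $\mu$ is obtained from $\lambda$ by a possibly empty sequence of steps $\nu\mapsto\nu-r\alpha$. Here $\alpha$ is a positive even root and $r=(\nu+\rho,\alpha^\vee)\in\mathbb Z_{>0}$.

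**Theorem 1.** *Let $\mathfrak g=\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(2|2n)$, with the distinguished Borel subalgebra, and let $\lambda,\mu$ be any weights. Then $\dim\operatorname{Hom}(M(\mu),M(\lambda))\le1$. Equality holds if and only if*
$$\mu\uparrow\lambda-\sum_{\beta\in S}\beta$$
*for some possibly empty set $S$ of mutually orthogonal positive odd roots, all orthogonal to $\lambda+\rho$. Up to a scalar, every nonzero homomorphism is a composite of Šapovalov maps.*

For $\mathfrak{gl}(m|n)$ we encode $\lambda=\sum\lambda_i\varepsilon_i+\sum\lambda'_j\delta_j$ as $(a|b)$, where
$$a_i=\lambda_i+m-i,\qquad b_j=-\lambda'_j+j-1.$$
Then $(\lambda+\rho,\varepsilon_i-\delta_j)=a_i-b_j$, and subtracting $\varepsilon_i-\delta_j$ lowers both $a_i$ and $b_j$ by one. The *content* of a nonzero homomorphism is the multiset $C=\{a_i:\varepsilon_i-\delta_j\in S\}$. It depends only on $\lambda$ and $\mu=(a'|b')$, because it is determined by the equations
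$$\sum_{c\in C}\big(c^r-(c-1)^r\big)=\sum_i a_i^r-\sum_i (a'_i)^r\qquad(r\ge1).\tag{1}$$

**Theorem 2.** *For $\mathfrak{gl}(m|n)$ with the distinguished Borel subalgebra, let $\psi:M(\mu)\to M(\lambda)$ and $\psi':M(\nu)\to M(\mu)$ be nonzero, with contents $C$ and $C'$. Then $\psi\psi'=0$ if and only if $c-1\in C'$ for some $c\in C$.*

**Theorem 3 (the Liu–Luo–Wang conjecture).** *Let $\mathfrak g$ be basic, with the distinguished Borel subalgebra. If $\beta$ is a positive isotropic root and $(\lambda+\rho,\beta)=0$, then $\dim\operatorname{Hom}(M(\lambda-\beta),M(\lambda))=1$.*

**Theorem 4.** *Musson's question has a negative answer.*

*(a) For $\mathfrak{osp}(2m|2n)$ with $m,n\ge2$ and the distinguished Borel subalgebra, some Hom space between Verma modules has dimension at least $2$.*

*(b) Dimension at least $2^k$ occurs for the distinguished Borel subalgebra of $\mathfrak{osp}(M|2n)$ when $M\ge\max(3,2k)$ and $n\ge4k$. It also occurs for a non-distinguished Borel subalgebra of $\mathfrak{gl}(4k|k)$.*

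*(c) Theorem 3 does not extend to the Borel subalgebra of $D(2,1;\alpha)$ with three odd simple roots.*

We do not classify all homomorphisms outside the setting of Theorem 1.

### Method

The starting point is the construction by Su, Hughes and King [SHK] of primitive vectors in finite-dimensional Kac modules. They apply commuting Casimir-type operators to an odd root vector and multiply the resulting elements. Certain products vanish when the parameters differ by one [SHK, Lemma 5.10], and a primitive vector is determined by a few of its coefficients [SHK, Lemma 5.2].

We carry out this plan in Verma modules, where the weights need not be dominant or regular. We realize the operators as the Jucys–Murphy operators of Arakawa–Suzuki [AS]. We then find a single coefficient that detects every singular vector and factors completely on products. The Whittaker coinvariants of Brundan–Goodwin [BG] suggested the form of the answer, but the proofs do not use them.

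## 2. Degree one: Theorem 3 and $\mathfrak{osp}(2|2n)$

In §§2–4 the Borel subalgebra is distinguished. Giving the odd simple root degree one defines a grading $\mathfrak g=\bigoplus_{|i|\le2}\mathfrak g_i$ with odd part $\mathfrak g_{-1}\oplus\mathfrak g_1$. The subalgebra $\mathfrak g_0$ is a reductive Lie algebra.

Let $V(\lambda)$ be the Verma module of $\mathfrak g_0$, with highest weight vector $v_\lambda$, and put $U_0=U(\mathfrak n^-\cap\mathfrak g_0)$. The module $M(\lambda)=\bigoplus_{k\ge0}M(\lambda)_k$ is graded, with $M(\lambda)_0=V(\lambda)$ and $M(\lambda)_1=\mathfrak g_{-1}\otimes V(\lambda)$. Weight vectors are homogeneous.

We use three classical facts about $\mathfrak g_0$; see [Hu].

**(F1)** $U_0$ is a domain in which any two nonzero left ideals meet nontrivially. The socle of $V(\lambda)$ is a simple Verma module $V(\lambda^-)$. The quotient $V(\lambda)/V(\lambda^-)$ has smaller Gelfand–Kirillov dimension than a Verma module.

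**(F2)** $V(\mu)$ embeds in $V(\lambda)$ if and only if the simple quotient of $V(\mu)$ is a composition factor of $V(\lambda)$. This holds if and only if $\mu\uparrow\lambda$, with $\uparrow$ defined by the roots of $\mathfrak g_0$.

**(F3)** For a finite-dimensional weight module $E$, the module $E\otimes V(\lambda)$ is free over $U_0$. It has a filtration with factors $V(\lambda+\nu)$, where $\nu$ runs over the weights of $E$ with multiplicity. The analogous filtration exists for dual Verma modules.

In particular, every nonzero map $V(\mu)\to E\otimes V(\lambda)$ is injective.

We also use the PBW filtration of $V(\lambda)$. Its associated graded space is the polynomial ring $\mathcal S=S(\mathfrak n^-\cap\mathfrak g_0)$. The Borel subalgebra of $\mathfrak g_0$ preserves this filtration. Negative root vectors raise it by one and act on $\mathcal S$ by multiplication.

**Lemma 5.** *The $\mathfrak g_0$-singular vectors of weight $\mu$ in $M(\lambda)_1$ span a space of dimension at most one. This dimension is one if $\lambda-\mu$ is a positive odd root. A nonzero such vector is $\mathfrak g$-singular if and only if $(\mu+\rho,\mu+\rho)=(\lambda+\rho,\lambda+\rho)$.*

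*Proof.* Nonzero maps $V(\mu)\to\mathfrak g_{-1}\otimes V(\lambda)$ are injective, so such maps are determined by their restrictions to $V(\mu^-)$. By (F1), the simple module $V(\mu^-)$ does not embed in $\mathfrak g_{-1}\otimes(V(\lambda)/V(\lambda^-))$. The restrictions therefore land in $\mathfrak g_{-1}\otimes V(\lambda^-)$.

The simple module $V(\lambda^-)$ is also a dual Verma module. So $\mathfrak g_{-1}\otimes V(\lambda^-)$ is filtered by dual Verma modules with the distinct highest weights $\lambda^--\gamma$, for $\gamma$ a positive odd root. At most one of these receives a nonzero map from $V(\mu^-)$, and that map is unique up to a scalar. This proves the bound.

For generic $\lambda$ the filtration in (F3) splits, so there is a $\mathfrak g_0$-singular vector of weight $\lambda-\gamma$. The existence of such a vector is a Zariski closed condition on $\lambda$. Hence it holds for all $\lambda$.

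Finally, apply the Casimir element of $\mathfrak g$ to a $\mathfrak g_0$-singular vector $w\in M(\lambda)_1$ of weight $\mu$. With suitably normalized root vectors,
$$(\lambda+2\rho,\lambda)\,w=(\mu+2\rho,\mu)\,w+2\sum_{\gamma>0\text{ odd}}f_\gamma e_\gamma w .$$
Since $e_\gamma w\in V(\lambda)$, the PBW theorem shows that the sum vanishes exactly when every $e_\gamma w$ does. ∎

**Proof of Theorem 3.** Apply Lemma 5 with $\mu=\lambda-\beta$. ∎

**Proof of Theorem 1 for $\mathfrak{osp}(2|2n)$.** List the positive odd roots $\beta_1,\dots,\beta_{2n}$ as
$$\varepsilon-\delta_1,\ \dots,\ \varepsilon-\delta_n,\ \varepsilon+\delta_n,\ \dots,\ \varepsilon+\delta_1.$$
No two distinct ones are orthogonal, so $|S|\le1$.

We have $M(\lambda)_k=\Lambda^k\mathfrak g_{-1}\otimes V(\lambda)$. An element $e\in\mathfrak g_1$ raises the PBW filtration by at most one. The induced map on $\Lambda^k\mathfrak g_{-1}\otimes\mathcal S$ is contraction with the linear form $f\mapsto[e,f]^-$, the component of $[e,f]$ in $\mathfrak n^-\cap\mathfrak g_0$.

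The matrix $([e_{\beta_i},f_{\beta_j}]^-)$ is strictly upper triangular, and all its superdiagonal entries are nonzero. So over the fraction field of $\mathcal S$, the common kernel of these forms is a line. The leading term of a $\mathfrak g_1$-invariant vector lies in the $k$-th exterior power of that line. Hence singular vectors have degree $0$ or $1$.

Degree $0$ is the classical case. In degree $1$, uniqueness follows from Lemma 5. If a singular vector of weight $\mu$ exists in this degree, then $\mu\uparrow\lambda-\beta$ for some positive odd $\beta$, by (F2) and (F3). The form is Weyl invariant, so Lemma 5 gives $(\lambda+\rho,\beta)=0$.

Conversely, suppose $(\lambda+\rho,\beta)=0$. Lemma 5 gives a copy of $V(\lambda-\beta)$ killed by $\mathfrak g_1$. It contains $V(\mu)$ for every $\mu\uparrow\lambda-\beta$. ∎

## 3. Lowering operators for $\mathfrak{gl}(m|n)$

Now $\mathfrak g_0=\mathfrak{gl}_m\oplus\mathfrak{gl}_n$ and $V(\lambda)=V(a)\otimes V(b)$. Put
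$$e_{ij}=E_{i,m+j},\qquad f_{ij}=E_{m+j,i},\qquad E'_{jq}=E_{m+j,m+q}.$$
Write $\mathfrak g_{-1}=X\otimes Y$ and $f_{ij}=\xi_i\otimes\eta_j$, where $E_{pi}\xi_r=-\delta_{pr}\xi_i$ and $E'_{jq}\eta_r=\delta_{qr}\eta_j$. Tensor products in §§3–4 are ordinary ones, and permutations act without signs.

For a $\mathfrak g_0$-module $N$, define operators on $X\otimes N$ and $Y\otimes N$ by
$$x(\xi_i\otimes v)=\sum_p\xi_p\otimes E_{pi}v,\qquad y(\eta_j\otimes v)=-\sum_q\eta_q\otimes E'_{jq}v .$$
These are the negatives of the Casimir tensors, so they commute with $\mathfrak g_0$ and are natural in $N$. On $X\otimes X$ and $Y\otimes Y$ respectively, they equal minus the flip. Both act on $\mathfrak g_{-1}\otimes N$. Since $[e_{pq},f_{ij}]=\delta_{qj}E_{pi}+\delta_{pi}E'_{jq}$, we have
$$\sum_{p,q}f_{pq}\otimes[e_{pq},f]v=(x-y)(f\otimes v).\tag{2}$$

Let $v$ be the highest weight vector of $V(a)$, and let $N_i\subset X\otimes V(a)$ be generated by the vectors $\xi_p\otimes v$ with $p\ge i$. This is the filtration of (F3). A direct calculation gives
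$$x(\xi_i\otimes v)=a_i\,\xi_i\otimes v+\sum_{p>i}E_{pi}(\xi_p\otimes v).$$
Likewise, in $Y\otimes V(b)$,
$$y(\eta_j\otimes v)=b_j\,\eta_j\otimes v-\sum_{q<j}E'_{jq}(\eta_q\otimes v).$$
We obtain the following statement.

**(F4)** The filtration factors of $X\otimes V(a)$ are the Verma modules obtained by lowering one entry $a_i$ by one, and $x$ acts on that factor by $a_i$. The same holds for $Y\otimes V(b)$, with $y$ and $b_j$.

Let $T_k=\mathfrak g_{-1}^{\otimes k}\otimes V(\lambda)$, with the factors numbered $k,\dots,1$ from left to right. A permutation $\sigma\in S_k$ acts on $X^{\otimes k}$ by $\sigma^X$, on $Y^{\otimes k}$ by $\sigma^Y$, and on $T_k$ by $\sigma=\sigma^X\sigma^Y$. Multiplication $\pi:T_k\to M(\lambda)_k$ restricts to a $\mathfrak g_0$-isomorphism on the antisymmetric tensors $T_k^-$.

Let $x_s^0,y_s^0$ denote $x,y$ acting on factor $s$ and $V(\lambda)$. Put
$$x_s=x_s^0-\sum_{r<s}(r\,s)^X,\qquad y_s=y_s^0-\sum_{r<s}(r\,s)^Y,\qquad \tilde y_s=y_s^0-\sum_{r>s}(r\,s)^Y .$$
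Thus $x_s,y_s$ are $x,y$ acting on factor $s$ and $N=T_{s-1}$. By naturality they all commute. If $\omega\in S_k$ reverses the order, then $\tilde y_s=\omega y_{k+1-s}\omega$. So the $\tilde y_s$ commute with each other, and they also commute with the $x_r$.

For $\sigma_s=(s\;s{+}1)$, the definitions give the degenerate affine Hecke relations
$$\sigma_s^Xx_s=x_{s+1}\sigma_s^X+1,\qquad \sigma_s^Xx_{s+1}=x_s\sigma_s^X-1,\qquad \sigma_s^Xx_r=x_r\sigma_s^X\quad(r\ne s,s+1).\tag{3}$$
Hence $\sigma_s^X$ commutes with every polynomial $P(x)=P(x_1,\dots,x_k)$ that is symmetric in $x_s,x_{s+1}$.

**Lemma 6.** *If $t\in T_k^-$ and $\mathfrak g_1\pi(t)=0$, then $x_st=\tilde y_st$ for all $s$.*

*Proof.* Let $\gamma_s$ be the cycle that moves factor $s$ to position $k$ and moves factors $s+1,\dots,k$ down by one. Its sign is $(-1)^{k-s}$. Commuting $e_{pq}$ to the right and using (2), we get
$$0=\sum_{p,q}f_{pq}\otimes e_{pq}\pi(t)=(1\otimes\pi)\sum_s(-1)^{k-s}\gamma_s(x_s-y_s)t .$$
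Put $z=x_k^0-y_k^0$ and $d_r=(r\,k)^X-(r\,k)^Y$. Then $\gamma_s(x_s-y_s)\gamma_s^{-1}=z-\sum_{r<s}d_r$ and $\gamma_s^{-1}t=(-1)^{k-s}t$. Therefore
$$(1\otimes\pi)\Big(kz-\sum_{r<k}(k-r)d_r\Big)t=0 .$$

The $d_r$ are conjugate under $S_{k-1}$, so $(1\otimes\pi)d_rt$ does not depend on $r$. We may thus replace each coefficient $k-r$ by its average $k/2$. The vector $(z-\frac12\sum_r d_r)t$ is antisymmetric in factors $1,\dots,k-1$, and $1\otimes\pi$ is injective on such vectors. So this vector is zero.

Since $(r\,s)^Yt=-(r\,s)^Xt$, we have proved the case $s=k$ of
$$\Big(x_s^0-y_s^0-\sum_{r\ne s}(r\,s)^X\Big)t=0 .$$
The other cases follow by applying the permutation $(s\,k)$. Replacing $(r\,s)^Xt$ by $-(r\,s)^Yt$ for $r>s$ gives the lemma. ∎

Let $\varphi:T_k\to V(\lambda)$ extract the coefficient of $f_{m1}^{\otimes k}$. It is $U_0$-linear because $f_{m1}$ has the highest weight in $\mathfrak g_{-1}$. It also satisfies $\varphi\sigma^X=\varphi\sigma^Y=\varphi$.

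**Lemma 7.** *If $t\in T_k$ and $\varphi(P(x)P'(\tilde y)t)=0$ for all polynomials $P,P'$, then $t=0$.*

*Proof.* The operators $x_s,\tilde y_s$ raise the PBW filtration by at most one. On $\mathfrak g_{-1}^{\otimes k}\otimes\mathcal S$ they induce the following $\mathcal S$-linear operators in factor $s$:
$$A\xi_i=\sum_{p>i}E_{pi}\,\xi_p,\qquad B\eta_j=-\sum_{q<j}E'_{jq}\,\eta_q .$$
Here $E_{pi}$ and $E'_{jq}$ are scalars in $\mathcal S$.

The covector $\xi_m^*A^r$ vanishes on $\xi_i$ for $i>m-r$ and is nonzero on $\xi_{m-r}$. So the covectors $\xi_m^*A^r$ with $0\le r<m$ form a basis of $X^*$ over the fraction field of $\mathcal S$. Likewise the $\eta_1^*B^r$ with $0\le r<n$ form a basis of $Y^*$. If $t\neq0$, the hypothesis says that all tensor products of these covectors kill the leading term of $t$. This is impossible. ∎

**Lemma 8.** *Suppose $T_k$ has nonzero $\mathfrak g_0$-singular vectors of weight $\mu$. There is a multiset $C$ of size $k$ such that every symmetric polynomial $P(x)$ acts on all of them by $P(C)$.*

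*Proof.* By Harish-Chandra's theorem, there is a central $z_r\in U(\mathfrak{gl}_m)$ that acts on every $V(a)$ by $\sum_i a_i^r$. We claim that on $X^{\otimes k}\otimes V(a)$,
$$\sum_s\big(x_s^r-(x_s-1)^r\big)=\sum_ia_i^r-z_r .$$
For generic $a$, the filtrations in (F4) split at every step, and the identity holds on each Verma summand. As operators on $X^{\otimes k}\otimes U(\mathfrak n^-\cap\mathfrak{gl}_m)$, both sides depend polynomially on $a$. The claim follows.

The left sides for $2\le r\le k+1$ generate the symmetric polynomials. The right sides act on singular vectors of weight $\mu$ by scalars depending only on $\lambda,\mu$. Finally, every character of the algebra of symmetric polynomials is evaluation at a multiset. ∎

Define
$$\Delta=\prod_{r<s}(x_r-x_s),\qquad Q=\prod_{r<s}(x_r-x_s-1),\qquad \Phi=\varphi\circ Q(x):T_k\to V(\lambda).$$
For a polynomial $P$, define the symmetric polynomial $P^\flat$ by
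$$\frac1{k!}\sum_\sigma\operatorname{sgn}(\sigma)P^\sigma=\Delta P^\flat .$$
Comparing degrees gives $Q^\flat=1$.

For a multiset $C$ of size $k$, let $I_C$ consist of those $t\in T_k^-$ such that $\mathfrak g_1\pi(t)=0$ and $P(x)t=P(C)t$ for all symmetric $P$. This is a $\mathfrak g_0$-submodule.

**Proposition 9.** *(a) The map $\Phi$ factors through $\pi$.*

*(b) For $t\in I_C$ and any polynomial $P$, we have $\varphi(P(x)t)=P^\flat(C)\,\Phi(t)$.*

*(c) The $U_0$-linear map $\Phi:I_C\to V(\lambda)$ is injective.*

*Proof.* (a) Put $d=x_s-x_{s+1}$. Then $Q=(d-1)R$ with $R$ symmetric in $x_s,x_{s+1}$. By (3), $d\sigma_s^X=-\sigma_s^Xd+2$. Hence $\varphi\circ(d-1)\sigma_s^X=-\varphi\circ(d-1)$, and so $\Phi\sigma_s^X=-\Phi$. Also $\Phi\sigma_s^Y=\Phi$. Thus $\Phi\sigma_s=-\Phi$ for every $s$.

(b) If $P$ is symmetric in $x_s,x_{s+1}$, then
$$\varphi(Pt)=\varphi(\sigma_sPt)=\varphi(P\sigma_st)=-\varphi(Pt),$$
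so $\varphi(Pt)=0$. For arbitrary $P$, apply this to $P+P^{\sigma_s}$. It follows that $\varphi(P^\sigma t)=\operatorname{sgn}(\sigma)\varphi(Pt)$ for all $\sigma$. Hence $\varphi(Pt)=P^\flat(C)\varphi(\Delta t)$. Taking $P=Q$ shows that $\varphi(\Delta t)=\Phi(t)$.

(c) By Lemma 6, $P(x)P'(\tilde y)t=P(x)P'(x)t$. If $\Phi(t)=0$, then (b) and Lemma 7 give $t=0$. ∎

## 4. Proof of Theorems 1 and 2 for $\mathfrak{gl}(m|n)$

Call an ordering $c=(c_1,\dots,c_k)$ of a multiset $C$ *admissible* if $c_s\ne c_r-1$ whenever $r<s$. Equivalently, $Q(c)\ne0$. Any ordering by nondecreasing real part is admissible.

Suppose $C$ is a submultiset of both $a$ and $b$. Define $\lambda_C=(a_C|b_C)$ as follows. If a number occurs $\ell$ times in $C$, lower by one its last $\ell$ occurrences in $a$ and its first $\ell$ occurrences in $b$.

The sets $S$ of content $C$ arise from arbitrary choices of these occurrences. Any other choice is reached from $\lambda_C$ by swaps $(c,c-1)\to(c-1,c)$ in $a$ and $(c-1,c)\to(c,c-1)$ in $b$, at positions that need not be adjacent. Each swap is a step of $\uparrow$. So the criterion of Theorem 1 says exactly that $\mu\uparrow\lambda_C$ for some common submultiset $C$ of $a$ and $b$.

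### Uniqueness

Take $d$ linearly independent singular vectors of weight $\mu$. By Lemma 8 they correspond to vectors in a single $I_C$, and they define a $\mathfrak g_0$-map $V(\mu)\otimes\mathbb C^d\to I_C$.

This map is injective. Otherwise its kernel would contain a simple submodule $V(\mu^-)\otimes u$ with $0\ne u\in\mathbb C^d$. But its restriction to $V(\mu)\otimes u$ is nonzero, hence injective.

By Proposition 9(c), the free module $U_0^d$ embeds in $U_0$. Now (F1) gives $d\le1$.

### Necessity

Let $0\ne t\in I_C$ be singular of weight $\mu=(a'|b')$, and let $c$ be any ordering of $C$. By the Chinese remainder theorem there is a polynomial $P$ with two properties:

- on the $\mu$-weight space of $T_k$, the operator $P(x)$ is the projection onto the generalized $c$-eigenspace of $(x_1,\dots,x_k)$;
- $P(c)=1$, and $P$ vanishes at every other ordering of $C$.

Then $(\Delta P)^\flat(C)=\frac1{k!}\sum_\sigma P(\sigma c)>0$. By Proposition 9, $\varphi(\Delta P(x)t)\neq0$.

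So $P(x)t$ is a nonzero $\mathfrak g_0$-singular vector of weight $\mu$ in the generalized $c$-eigenspace of the $x_s$. By Lemma 6 it also lies in the generalized $c$-eigenspace of the $\tilde y_s$. Doing this for the reversed ordering and applying $\omega$, we also obtain such a vector in the generalized $c$-eigenspace of the $y_s$.

Now take $c$ admissible. Since $T_k=(X^{\otimes k}\otimes V(a))\otimes(Y^{\otimes k}\otimes V(b))$, the generalized $c$-eigenspace of $X^{\otimes k}\otimes V(a)$ contains a singular vector of weight $a'$. By (F4), this eigenspace has a filtration by Verma modules $V(a'')$. Each $a''$ arises from $a$ by lowering an entry equal to $c_1$, then an entry equal to $c_2$, and so on.

By admissibility no position is lowered twice. Thus $C$ is a submultiset of $a$, and every $a''$ satisfies $a''\uparrow a_C$. By (F2), $a'\uparrow a''$ for some $a''$, so $a'\uparrow a_C$.

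The same argument with the $y_s$ shows that $C$ is a submultiset of $b$ and $b'\uparrow b_C$. Hence $\mu\uparrow\lambda_C$.

### Products of elementary maps

Call a nonzero $\mathfrak g_0$-map $\tau:V(\nu')\to\mathfrak g_{-1}\otimes V(\nu)$ *elementary of value $c\in\mathbb C$* if $x\tau=y\tau=c\tau$. By (2), its image is killed by $\mathfrak g_1$, so it extends to a homomorphism $\hat\tau:M(\nu')\to M(\nu)$.

By Lemma 7 with $k=1$, the $U_0$-linear map $\varphi\tau:V(\nu')\to V(\nu)$ is nonzero. It is therefore injective, since $U_0$ is a domain.

Let $\tau_s:V(\nu_s)\to\mathfrak g_{-1}\otimes V(\nu_{s-1})$ be elementary of value $c_s$, for $1\le s\le k$. Then $\hat\tau_1\cdots\hat\tau_k(v_{\nu_k})=\pi(t)$, where
$$t=(1^{\otimes(k-1)}\otimes\tau_1)\cdots(1\otimes\tau_{k-1})\,\tau_k(v_{\nu_k}).$$
By naturality $x_st=c_st$. Hence
$$\Phi(t)=\prod_{r<s}(c_r-c_s-1)\cdot(\varphi\tau_1)\cdots(\varphi\tau_k)(v_{\nu_k}),$$
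and the last factor is nonzero. By Lemma 8 and Proposition 9(a),(c), the vector $\pi(t)$ vanishes exactly when $\Phi(t)$ does. Therefore
$$\hat\tau_1\cdots\hat\tau_k\ne0\iff(c_1,\dots,c_k)\text{ is admissible}.\tag{4}$$

### Existence

Suppose the number $c$ occurs in both $a$ and $b$. Let $a_i$ be its last occurrence in $a$, and $b_j$ its first occurrence in $b$. Following the idea of [SHK], put
$$\theta=\prod_{p>i}(x-a_p)\prod_{q<j}(y-b_q)\,(f_{ij}\otimes v_\lambda).$$
By (F4), the first product kills $N_{i+1}$, so it defines a module map $N_i/N_{i+1}\to N_i$. This map is nonzero, because on $N_i/N_{i+1}$ it induces the scalar $\prod_{p>i}(c-a_p)\ne0$. Its image is killed by $x-c$. The same holds for the second product and $y-c$.

So $\theta$ is a nonzero $\mathfrak g_0$-singular vector. It defines an elementary map $V(\lambda_{\{c\}})\to\mathfrak g_{-1}\otimes V(\lambda)$ of value $c$.

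Given a common submultiset $C$ of $a$ and $b$, order it admissibly and apply this construction to $c_1,c_2,\dots$ in turn. No entry already lowered equals a later $c_s$, so the final weight is $\lambda_C$. By (4), the composite $M(\lambda_C)\to M(\lambda)$ is nonzero.

This composite is injective on $V(\lambda_C)$. It therefore remains nonzero on the submodule $M(\mu)$ for every $\mu\uparrow\lambda_C$. By construction the resulting map is a composite of Šapovalov maps. This completes the proof of Theorem 1. ∎

### Composition

A nonzero homomorphism of empty content is induced by an embedding of $\mathfrak g_0$-Verma modules. Composing an elementary map with such an embedding, on either side, gives an elementary map of the same value. So every nonzero homomorphism of nonempty content $C$ has the form $\hat\tau_1\cdots\hat\tau_k$, where the values form an admissible ordering of $C$.

By (4), $\psi\psi'\ne0$ exactly when the concatenation of admissible orderings of $C$ and $C'$ is admissible. This is Theorem 2. ∎

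**Example.** Unlike the classical relation, "$\operatorname{Hom}\neq0$" is not transitive. For $\mathfrak{gl}(2|2)$ there are nonzero maps $M(0,-1|-1,0)\to M(0,0|0,0)\to M(0,1|0,1)$. By Theorem 1, there is no nonzero map from the first module to the third.

## 5. Proof of Theorem 4

### Three small examples

In each example we work in $M(0)=U(\mathfrak n^-)v$. The generators attached to the simple roots $\alpha_i$ satisfy $[e_i,f_j]=\delta_{ij}h_i$, where $h_i$ acts on weight $\nu$ by $(\nu,\alpha_i)$. If $w$ is singular of weight $\nu$, the following vectors are singular or zero:

- $f_i^{r+1}w$, when $\alpha_i$ is even and $r=(\nu,\alpha_i^\vee)\in\mathbb Z_{\ge0}$;
- $f_iw$, when $\alpha_i$ is isotropic and $(\nu,\alpha_i)=0$.

Suppose $\alpha_2,\alpha_3$ are isotropic and not orthogonal. Then
$$U(\mathfrak n^-)f_2\cap U(\mathfrak n^-)f_3=0.\tag{5}$$
This is the familiar reason why a Verma module of $\mathfrak{sl}(2|1)$ can have non-simple socle. To check it, put $z=[f_2,f_3]$. The algebra $\mathcal A$ generated by $f_2,f_3$ is free over its central subalgebra $\mathbb C[z]$, with basis $1,f_2,f_3,f_3f_2$. Over $\mathbb C[z]$, the ideal $\mathcal Af_2$ is spanned by $f_2,f_3f_2$, and $\mathcal Af_3$ is spanned by $f_3,z-f_3f_2$. These meet in zero. By PBW, $U(\mathfrak n^-)$ is a free right $\mathcal A$-module, which gives (5).

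**Example I: $\mathfrak{osp}(2|4)$.** Take simple roots $\alpha_1=\delta_1-\delta_2$, $\alpha_2=\delta_2-\varepsilon$, $\alpha_3=\delta_2+\varepsilon$. Normalize the form so that
$$(\alpha_1,\alpha_1)=(\alpha_2,\alpha_3)=2,\qquad(\alpha_1,\alpha_2)=(\alpha_1,\alpha_3)=-1.$$
By the two rules above, the vectors
$$f_3f_1^2f_2v\qquad\text{and}\qquad f_2f_1^2f_3v$$
are singular of weight $-2\delta_1$. They are nonzero by PBW, and linearly independent by (5).

**Example II: $\mathfrak{gl}(4|1)$.** Take the simple roots $\alpha_1,\dots,\alpha_4$ to be $\varepsilon_1-\varepsilon_2$, $\varepsilon_2-\delta$, $\delta-\varepsilon_3$, $\varepsilon_3-\varepsilon_4$. The nonzero products are
$$(\alpha_1,\alpha_1)=(\alpha_4,\alpha_4)=2,\qquad(\alpha_1,\alpha_2)=(\alpha_3,\alpha_4)=-1,\qquad(\alpha_2,\alpha_3)=1.$$
The vector $w=f_2v$ is singular and $f_2w=0$. We compute:

| $u$ | $e_1u$ | $e_2u$ | $e_3u$ |
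|---|---|---|---|
| $u_1=f_2f_1f_3w$ | $f_2f_3w$ | $0$ | $f_2f_1w$ |
| $u_2=f_1f_2f_3w$ | $2f_2f_3w$ | $-f_1f_3w$ | $0$ |
| $u_3=f_3f_2f_1w$ | $0$ | $-f_1f_3w$ | $-2f_2f_1w$ |

The $u_i$ span a weight space of $U(\mathfrak n^-)w$, which has dimension three by PBW. So $w'=2u_1-u_2+u_3$ is nonzero, and the table shows that it is singular. By the two rules, $f_1f_3f_4^2w'$ is singular or zero. Its weight is $-2(\alpha_1+\dots+\alpha_4)$.

To see that it is nonzero, write
$$f_3f_4^2w'=f_4^2\,f_3w'+2f_4[f_3,f_4]\,w'.$$
The vectors $w'$ and $f_3w'$ involve only $f_1,f_2,f_3$, so the right side is nonzero by PBW. The even element $f_1$ acts injectively.

We have found a nonzero singular vector in $U(\mathfrak n^-)f_2v$. The symmetry $i\mapsto5-i$ gives one of the same weight in $U(\mathfrak n^-)f_3v$. They are linearly independent by (5).

**Example III: $D(2,1;\alpha)$.** Take three isotropic simple roots. For $\{i,j,k\}=\{1,2,3\}$ we have $(\alpha_i,\alpha_j)=c_k\ne0$, with $c_1+c_2+c_3=0$. The positive roots are the $\alpha_i$, the $\alpha_i+\alpha_j$, and the isotropic root $\beta=\alpha_1+\alpha_2+\alpha_3$. Also $\rho=0$.

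We have $e_if_if_jf_kv=c_if_jf_kv$ and $e_if_jf_if_kv=c_jf_jf_kv$. The generator $e_k$ kills both $f_if_jf_kv$ and $f_jf_if_kv$. Hence
$$(c_jf_if_j-c_if_jf_i)f_kv$$
is singular or zero for each cyclic ordering $(i,j,k)$.

The six words $f_if_jf_kv$ span the weight space of weight $-\beta$, which has dimension five by PBW. Our three vectors are independent as formal combinations of words, so they span a space of dimension at least two. Thus $\dim\operatorname{Hom}(M(-\beta),M(0))\ge2$, which proves Theorem 4(c).

### Changing the Borel subalgebra

We now transfer Examples I and II to distinguished Borel subalgebras. The tool is reflection in non-integral roots, as in [CMW]. We use the complex powers of Malikov–Feigin–Fuchs [MFF], in the form of Mathieu's twisted localization [Ma].

Let $\mathfrak g$ be $\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(M|2n)$, with its standard form. For a Borel subalgebra $\mathfrak b\supset\mathfrak h$, let $M_{\mathfrak b}[\nu]$ be the Verma module of highest weight $\nu-\rho_{\mathfrak b}$. Put
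$$d_{\mathfrak b}(\nu',\nu)=\dim\operatorname{Hom}(M_{\mathfrak b}[\nu'],M_{\mathfrak b}[\nu]).$$

**Lemma 10.** *Let $\alpha$ be a simple root of $\mathfrak b$. Let $\mathfrak b'$ be obtained by replacing the positive multiples of $\alpha$ by their negatives. If $\nu-\nu'$ is in the root lattice and $(\nu,\alpha)\notin\mathbb Q$, then $d_{\mathfrak b}(\nu',\nu)=d_{\mathfrak b'}(\nu',\nu)$.*

*Proof.* Let $f$ be a root vector for $-\alpha$, and let $v$ be the highest weight vector of $M_{\mathfrak b}[\nu]$.

Suppose $\alpha$ is isotropic. Then $\rho_{\mathfrak b'}=\rho_{\mathfrak b}+\alpha$, and $fv$ is $\mathfrak b'$-singular. It generates the module because $(\nu,\alpha)\ne0$. Comparing characters gives $M_{\mathfrak b}[\nu]\cong M_{\mathfrak b'}[\nu]$. The same holds for $\nu'$.

Suppose $\alpha$ is not isotropic. Put $F=f$ if $\alpha$ is even, and $F=f^2$ if it is odd. For $z\in\mathbb C$, the formula
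$$\Theta_z(u)=\sum_i\binom zi(\operatorname{ad}F)^i(u)F^{-i}$$
defines an automorphism of $U(\mathfrak g)[F^{-1}]$, equal to conjugation by $F^z$ when $z\in\mathbb Z$ [Ma, §4].

Let $N=M_{\mathfrak b}[\nu][F^{-1}]$. Let $F^zN$ be the module of symbols $F^zw$, for $w\in N$, with action $u\,F^zw=F^z\,\Theta_{-z}(u)w$. These modules are canonically identified when the exponents differ by an integer.

For a singular $w\in N$ of weight $\kappa-\rho_{\mathfrak b}$, put $r=(\kappa,\alpha^\vee)$ and
$$w^\sharp=F^rw\quad(\alpha\text{ even}),\qquad w^\sharp=F^{(r-1)/2}fw\quad(\alpha\text{ odd}).$$
Then $w^\sharp$ is singular of weight $s_\alpha\kappa-\rho_{\mathfrak b}$. Indeed, the other simple root vectors supercommute with $f$. The equation $e_\alpha w^\sharp=0$ is polynomial in $r$, and it is the usual rank-one identity when $r$ is a positive odd integer.

All the $w^\sharp$ lie in one twist $N'$ of $N$, since their exponents differ by integers. The vector $v^\sharp$ generates $N'$ freely over $U(\mathfrak n^-)[F^{-1}]$. Hence $N'\cong M_{\mathfrak b}[s_\alpha\nu][F^{-1}]$.

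On the quotient $N'/M_{\mathfrak b}[s_\alpha\nu]$, the operator $F$ is locally nilpotent, and the weights of the corresponding $\mathfrak{sl}_2$ are not integers. So this quotient has no nonzero singular vectors. Thus every $w^\sharp$ lies in $M_{\mathfrak b}[s_\alpha\nu]$.

The map $w\mapsto w^\sharp$ is linear and injective on singular vectors of a given weight. Also, $s_\alpha$ lifts to an automorphism of $\mathfrak g$ taking $\mathfrak b$ to $\mathfrak b'$. Therefore
$$d_{\mathfrak b}(\nu',\nu)\le d_{\mathfrak b}(s_\alpha\nu',s_\alpha\nu)=d_{\mathfrak b'}(\nu',\nu).$$
The reverse inequality follows by symmetry. ∎

**Proposition 11.** *Let $\zeta$ be a real weight, and let $\mathfrak l$ be the sum of $\mathfrak h$ and the root spaces orthogonal to $\zeta$. Let $\mathfrak b\supset\mathfrak h$ be any Borel subalgebra. If some Hom space between Verma modules of $(\mathfrak l,\mathfrak b\cap\mathfrak l)$ has dimension $d$, then some Hom space between Verma modules of $(\mathfrak g,\mathfrak b)$ has dimension at least $d$.*

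*Proof.* Let $\mathfrak b'$ be the sum of $\mathfrak b\cap\mathfrak l$ and the root spaces with $(\zeta,\alpha)>0$. Its Verma modules are parabolically induced from those of $\mathfrak l$, and singular vectors remain singular under induction. Moreover, $\zeta$ extends to a character of $\mathfrak l$. So there are $\nu,\nu'$ with $d_{\mathfrak b'}(\nu'+t\zeta,\nu+t\zeta)\ge d$ for all $t\in\mathbb C$.

For $t$ outside a countable set, $(\nu+t\zeta,\alpha)\notin\mathbb Q$ for every root $\alpha$ that is not a root of $\mathfrak l$. Pass from $\mathfrak b'$ to $\mathfrak b$ by repeatedly reflecting in a simple root that is negative for $\mathfrak b$. None of these is a root of $\mathfrak l$, because the intersection with $\mathfrak l$ remains $\mathfrak b\cap\mathfrak l$. So Lemma 10 applies at each step. ∎

**Proof of Theorem 4(a).** Choose $\zeta$ orthogonal to $\delta_1,\delta_2,\varepsilon_m$, and having distinct positive products with the other $\delta_i,\varepsilon_j$. Then $\mathfrak l$ is the direct sum of $\mathfrak{osp}(2|4)$ and an abelian algebra. The distinguished Borel subalgebra induces on it the simple roots of Example I. Apply Proposition 11. ∎

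For instance, in $\mathfrak{osp}(4|4)$ this gives $\dim\operatorname{Hom}(M(\lambda-2\delta_1),M(\lambda))\ge2$ whenever $\lambda+\rho=\delta_1+t\varepsilon_1$ with $t\notin\mathbb Q$.

**Proof of Theorem 4(b).** In $\mathfrak{osp}(M|2n)$, choose $\zeta$ so that for $1\le i\le k$ it has product $i$ with each of
$$\delta_{4i-3},\quad\delta_{4i-2},\quad\varepsilon_i,\quad-\delta_{4i},\quad-\delta_{4i-1}.$$
Let its products with the remaining $\delta$'s and $\varepsilon$'s be distinct numbers greater than $k$.

Then $\mathfrak l$ is the direct sum of an abelian algebra and $k$ copies of $\mathfrak{gl}(1|4)\cong\mathfrak{gl}(4|1)$. The distinguished Borel subalgebra orders the five weights as displayed, so it induces the simple roots of Example II on each copy. Tensor products of the singular vectors of Example II give a Hom space of dimension at least $2^k$ for $\mathfrak l$. Apply Proposition 11.

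For $\mathfrak{gl}(4k|k)$, apply Proposition 11 to the block diagonal subalgebra $\mathfrak{gl}(4|1)^{\oplus k}$, with any Borel subalgebra that induces Example II on each block. ∎

## References

[AS] T. Arakawa, T. Suzuki, *Duality between $\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra*, J. Algebra 209 (1998).

[BG] J. Brundan, S. Goodwin, *Whittaker coinvariants for $GL(m|n)$*, Adv. Math. 347 (2019).

[CM] C.-W. Chen, V. Mazorchuk, *Some homological properties of category $\mathcal O$ for Lie superalgebras*, arXiv:2010.06852.

[CMW] S.-J. Cheng, V. Mazorchuk, W. Wang, *Equivalence of blocks for the general linear Lie superalgebra*, Lett. Math. Phys. 103 (2013).

[CW] S.-J. Cheng, W. Wang, *Character formulae in category $\mathcal O$ for exceptional Lie superalgebras $D(2|1;\zeta)$*, arXiv:1704.00846.

[Go] M. Gorelik, *Strongly typical representations of the basic classical Lie superalgebras*, J. Amer. Math. Soc. 15 (2002).

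[Hi] S. Hirota, *Odd Verma's theorem*, arXiv:2502.14274.

[Hu] J. E. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, AMS, 2008.

[LLW] J. Liu, L. Luo, W. Wang, *Odd singular vector formula for general linear Lie superalgebras*, arXiv:1903.04683.

[Ma] O. Mathieu, *Classification of irreducible weight modules*, Ann. Inst. Fourier 50 (2000).

[MFF] F. Malikov, B. Feigin, D. Fuchs, *Singular vectors in Verma modules over Kac–Moody algebras*, Funct. Anal. Appl. 20 (1986).

[Mu1] I. M. Musson, *Lie Superalgebras and Enveloping Algebras*, AMS, 2012.

[Mu2] I. M. Musson, *Šapovalov elements and the Jantzen sum formula for contragredient Lie superalgebras*, arXiv:1710.10528.

[Sa] T. Sale, *Singular vector formulas for Verma modules of simple Lie superalgebras*, arXiv:1710.09966.

[Se] V. Serganova, *Kazhdan–Lusztig polynomials and character formula for the Lie superalgebra $\mathfrak{gl}(m|n)$*, Selecta Math. 2 (1996).

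[SHK] Y. Su, J. W. B. Hughes, R. C. King, *Primitive vectors of Kac-modules of the Lie superalgebras $sl(m/n)$*, arXiv:math/9907040.
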